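# Nanopterons in spring dimer FPUT lattices: the sharp existence criterion, and removal of the ripple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study near-sonic traveling waves in spring dimer Fermi–Pasta–Ulam–Tsingou (FPUT) lattices with smooth forces. Faver proved that if a certain quadratic coefficient is nonzero, these lattices carry nanopterons whose ripples are small beyond all orders. We find the optimal form of both the hypothesis and the ripple estimate. First, nanopterons exist precisely when the two springs, joined in series, are focusing. This holds at every finite order of degeneracy and settles the question for all analytic forces. Second, for every lattice in Faver's theorem, one spring force can be changed, without changing its Taylor series, so that the ripple disappears at *every* near-sonic speed. Thus there are dimers of every stiffness ratio with a full branch of true solitary waves. Other such changes make the ripple vanish exactly on a given closed set of speeds, or exceed any given function that is small beyond all orders. The proof inverts an oscillatory Abel transform inside a Nash–Moser iteration.

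## 1. Introduction

### 1.1. The lattice equations

A spring dimer is an infinite chain of identical particles joined by springs of two alternating kinds. With unit masses, the relative displacements satisfy
$$\ddot r_j=F_{j+1}(r_{j+1})-2F_j(r_j)+F_{j-1}(r_{j-1}),\qquad F_{j+2}=F_j. \tag{1.1}$$
We assume that $F_1,F_2$ are $C^\infty$, that $F_i(0)=0$, and that $\kappa_i:=F_i'(0)$ satisfy $\kappa_1\ge\kappa_2>0$. A traveling wave of speed $c$ has a profile $\mathbf r:\mathbb R\to\mathbb R^2$. The two components of $\mathbf r(j-ct)$ give $r_j(t)$ for odd and even $j$, respectively.

Monatomic lattices have solitary waves [FWa94], and near the speed of sound these form a branch close to the KdV solitons [FP99]. Long waves in dimers also obey a KdV approximation [GMWZ14], but they resonate with the optical band. Faver and Wright [FW18], for mass dimers, and Faver [Fav20], for spring dimers, therefore constructed *nanopterons*: a KdV core plus a periodic ripple that is small beyond all orders. For analytic forces, Faver and Hupkes [FH23] made the ripple exponentially small. Deng and Sun [DS24] gave a center manifold construction for mass dimers. All of these constructions need a nonzero quadratic term in the KdV equation. Questions 1 and 2 of [FH23] ask whether the ripple of [FW18, Fav20] can be zero, and whether it is exponentially small.

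### 1.2. Nondimensionalization

We rescale time so that $1/\kappa_1+1/\kappa_2=2$. The speed of sound is then $1$. Put
$$K=\operatorname{diag}(\kappa_1,\kappa_2),\qquad \mathbf 1=(1,1),\qquad \alpha=\frac13-\frac1{4\kappa_1\kappa_2}\in\Big[\frac1{12},\frac13\Big),\qquad c_\epsilon=\sqrt{1+\epsilon^2}.$$
Let $G_i$ be the local inverse of $F_i$. The mean extension of the two springs under a common tension $f$ is $\overline G=(G_1+G_2)/2$. The lattice has *order* $p\ge2$ if
$$\overline G(f)=f-\gamma f^p+O(f^{p+1}),\qquad\gamma\ne0.$$
It is *focusing* if it has finite order and either $p$ is even or $\gamma>0$. It is *defocusing* if $p$ is odd and $\gamma<0$, or if $\overline G(f)=f$ near $0$. Every analytic lattice is one or the other.

For a focusing lattice, let $a$ be a real root of $\gamma a^{p-1}=\epsilon^2$. The core is
$$\mathbf s_\epsilon(x)=a\,\sigma\Big(\frac{\epsilon x}{\sqrt\alpha}\Big)K^{-1}\mathbf 1,\qquad \sigma(X)=\Big(\frac{p+1}2\operatorname{sech}^2\frac{(p-1)X}2\Big)^{1/(p-1)}.$$
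The factor $K^{-1}\mathbf 1$ is the "stegoton" alternation between sites. A *nanopteron* is an even profile of speed $c_\epsilon$ of the form
$$\mathbf r(x)=\mathbf s_\epsilon(x)+\mathbf v(x)+\boldsymbol\varphi(|x|),\qquad|\mathbf v(x)|\le|a|^{3/2}e^{-\epsilon|x|/2},\tag{1.2}$$
where the *ripple* $\boldsymbol\varphi$ is a periodic profile of the same speed. We write $O(\epsilon^\infty)$ for a quantity that is $O(\epsilon^N)$ for every $N$.

### 1.3. Main results

**Theorem 1.1.**

**(i)** *A focusing lattice has a nanopteron for every small $\epsilon>0$. Its ripple is nonconstant, has amplitude $O(\epsilon^\infty)$, and has a frequency that tends to a constant $\Omega>0$.*

**(ii)** *For a defocusing lattice there are $\delta,C>0$ with the following property. If $0<\epsilon\le\delta$, every profile of speed $c_\epsilon$ with $\|\mathbf r\|_\infty\le\delta$ satisfies*
$$\|\mathbf r\|_\infty\le C\big(\varrho+\varrho^2/\epsilon^2\big),\qquad\varrho:=\limsup_{x\to\infty}|\mathbf r(x)|.$$
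*In particular, if the tail is $O(\epsilon^\infty)$, then so is the whole wave.*

**Theorem 1.2.** *Suppose $p=2$. For each property below there is a smooth force $\widetilde F_1$, with the same Taylor series at $0$ as $F_1$, such that the lattice $(\widetilde F_1,F_2)$ has that property for all small $\epsilon>0$.*

**(i)** *There is a solitary wave of speed $c_\epsilon$. Its components are even and monotone on $x>0$, and $|\mathbf r(x)-\mathbf s_\epsilon(x)|\le C\epsilon^4e^{-\epsilon|x|}$.*

**(ii)** *For a given closed set $E\subset[0,1]$, there is a wave (1.2) with $\boldsymbol\varphi=0$ if and only if $\epsilon\in E$.*

**(iii)** *For a given function $\rho(\epsilon)=O(\epsilon^\infty)$, every nanopteron has $\|\boldsymbol\varphi\|_\infty\ge\rho(\epsilon)$.*

The forces in [Fav20] are $\kappa r+\beta r^2+r^3N_1(r)$ and $r+r^2+r^3N_2(r)$, with $\kappa>1$ and $\beta\notin\{0,-\kappa^3\}$. For forces of this form, $p=2$ exactly when $\beta\neq-\kappa^3$. If $\beta=-\kappa^3$, the cubic coefficient in the sum of their inverses is
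$$2\kappa+2-\kappa^{-4}N_1(0)-N_2(0).$$
So in the excluded case nanopterons exist when this number is negative. They do not exist when it is positive, as for purely quadratic forces. For $p=2$, Theorem 1.1(i) is essentially Faver's theorem, although we record only uniform estimates and, as in [FH23], allow a phase shift in the ripple.

Theorem 1.2 applies to every lattice in [Fav20], and the modified lattice still satisfies the hypotheses of that paper. Part (i) shows that the optical resonance does not rule out a Friesecke–Pego branch, whatever the stiffness ratio and the Taylor coefficients. We know of no earlier dimer with $\kappa_1\ne\kappa_2$ that has such a branch. Part (iii) shows that "small beyond all orders" is the best possible estimate for smooth forces. This answers the two questions of [FH23] for smooth spring dimers.

Three things are left open: Theorem 1.1 when $\overline G(f)-f$ is flat but not zero, Theorem 1.2 for $p\ge3$, and whether $\widetilde F_1$ in Theorem 1.2(i) can be analytic.

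The idea behind Theorem 1.2 is as follows. In suitable units the core is $f=k^{-2}\operatorname{sech}^2\theta$, with $k$ of order $1/\epsilon$, and the resonant mode is $\cos k\theta$. A term $e^{i\lambda/\sqrt f}$ in the spring law drives this mode with the phase $k(\lambda\cosh\theta-\theta)$. This phase has a real stationary point, so the response is only algebraically smaller than the perturbation. As $\lambda$ varies, the critical value produces every frequency in $k$. A flat perturbation can therefore cancel a flat ripple at all speeds at once.

Several tools are borrowed. The reduction behind Theorem 1.1 is in the style of Faye and Scheel [FS18]. It leads to a $0^2i\omega$ resonance that is definite in the sense of [JBL14]. The use of normal forms to obtain flat ripples goes back to Iooss and Kirchgässner [IK92], and our shooting argument uses Conley's distinction between transit and non-transit orbits [Con68]. The law for springs in series appears in a formal cubic long wave expansion in [NSF26]. The solvability condition of Section 4 is that of Beale [Bea91], as used in [FW18, Fav20], and the iteration of Section 5 is Moser's [Mos61]. Designing a lattice to carry a wave at one prescribed speed is an older idea [FZK99].

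## 2. The Traveling Wave Equations

### 2.1. Force variables

Write $c^2=1+\tau$ and $\mathbf r=\mathbf G(\mathbf f):=(G_1(f_1),G_2(f_2))$. With $S^{\pm1}$ the unit shifts, (1.1) becomes
$$c^2\mathbf G(\mathbf f)''+L\mathbf f=0,\qquad L=\begin{bmatrix}2&-S^1-S^{-1}\\-S^1-S^{-1}&2\end{bmatrix}.\tag{2.1}$$
The linear part is $\mathcal L_\tau=c^2K^{-1}\partial_x^2+L$. In terms of its symbol,
$$M_\tau(\xi):=c^2\xi^2\mathcal L_\tau(\xi)^{-1}=\frac{c^2}{4\Delta}\begin{bmatrix}2-c^2\xi^2/\kappa_2&2\cos\xi\\2\cos\xi&2-c^2\xi^2/\kappa_1\end{bmatrix},\qquad\Delta=\frac{c^4\xi^2}{4\kappa_1\kappa_2}-c^2+\frac{\sin^2\xi}{\xi^2}.\tag{2.2}$$

### 2.2. Partial fractions

**Lemma 2.1.** *There is $\eta_0>0$ such that, for small $\tau$,*
$$M_\tau(\xi)=-\frac{B_\tau}{\xi^2+d_\tau}+\frac{\mathbf e_\tau\mathbf e_\tau^T}{2\alpha(\Omega_\tau^2-\xi^2)}-K+\widehat J_\tau(\xi).\tag{2.3}$$
*All the data are real and depend analytically on $\tau$. The matrices $B_\tau$ and $J_\tau(x)$ are symmetric, $J_\tau$ is even, and $e^{\eta_0|x|}J_\tau\in W^{1,1}$. Moreover $B_0=\mathbf 1\mathbf 1^T/2\alpha$, $d_\tau=\tau/\alpha+O(\tau^2)$, and the first component of $\mathbf e_\tau$ is nonzero.*

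We omit the subscript when $\tau=0$.

*Proof.* At $\tau=0$ we have $\Delta=\xi^2\big((4\kappa_1\kappa_2)^{-1}-s(\xi)\big)$, where $s(\xi)=(\xi^2-\sin^2\xi)/\xi^4$. A computation gives
$$s'(\xi)=-\frac1{2\xi^5}\int_0^{2\xi}(2+\cos t)\Big(t-\frac{3\sin t}{2+\cos t}\Big)dt.$$
The last factor vanishes at $0$ and has derivative $(1-\cos t)^2/(2+\cos t)^2$. So $s'<0$ for $\xi>0$. Since $s(\sqrt2)>1/4\ge(4\kappa_1\kappa_2)^{-1}$, the function $\Delta$ has exactly one positive zero $\Omega$, and $\Omega>\sqrt2$ and $\Delta'(\Omega)>0$.

At $\Omega$ the matrix in (2.2) is singular, and its first entry is negative because $\kappa_2\le1$. It is therefore a negative multiple of $\mathbf e\mathbf e^T$ for a real vector with $e_1\ne0$.

Next, $\Delta$ is entire in $(\xi^2,\tau)$, equals $-\tau-\alpha\xi^2$ to first order, and grows like $\xi^2$ in horizontal strips. Hence its only zeros in a thin strip are $\xi^2=-d_\tau$ and $\xi^2=\Omega_\tau^2$, both simple in $\xi^2$. After subtracting the principal parts and the limit $-K$, we are left with a function that is analytic and $O((1+|\xi|)^{-2})$ in the strip, uniformly for small complex $\tau$. The Paley–Wiener theorem gives $J_\tau$. ∎

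### 2.3. The reduced system

We prove the next proposition in Appendix A. The unknowns are $q\in\mathbb R$ and $z\in\mathbb C$, and $Y=(q',z)$. The parameter $b$ is a constant of integration.

**Proposition 2.2.** *For every large $m$ there are, near the origin, a $C^m$ system*
$$q''=\Gamma(q,\tau)+O(|Y|^2+|b|),\qquad z'=i\omega(q,\tau)z+O(|Y|^2+|b|),\tag{2.4}$$
*with $\omega$ real and $\omega(0,0)=\Omega$, and a $C^m$ map*
$$\mathbf f=q\mathbf 1+\Omega^{-1}(\operatorname{Re}z)\mathbf e+O\big((|q|+|Y|)(|q|+|Y|+|\tau|)+|b|\big).\tag{2.5}$$
*The involution $(q,q',z)\mapsto(q,-q',\bar z)$ reverses (2.4) and preserves (2.5). In addition:*

**(i)** *The map (2.5) takes small global solutions of (2.4) injectively to solutions of (2.1). Every small solution of (2.1) arises from a small solution of (2.4) with $|b|\le C(|\tau|+\varrho)\varrho$ and $\limsup_{x\to\infty}(|q|+|Y|)\le C\varrho$.*

**(ii)** *$\Gamma(0,\tau)=0$, $\Gamma_{q\tau}(0,0)=1/\alpha$, and $\Gamma(q,0)=-\gamma q^p/\alpha+O(q^{p+1})$. If $\overline G$ is linear, then $\Gamma(q,0)=0$.*

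**(iii)** *There is a first integral*
$$H=-\int_0^q(1+h_0)\Gamma\,dq+h_1\Gamma\operatorname{Re}z+\tfrac12|Y|^2+h_2[Y,Y]+O\big(|b|(|q|+|Y|)\big).$$
*Here $h_0(q,\tau)$, $h_1(q,\tau)$ and the quadratic form $h_2(q,Y,\tau)$ are $C^m$ and vanish at the origin.*

### 2.4. The long wave scaling

Let the lattice be focusing, and take $b=0$ and $\tau=\epsilon^2$. Fix $N\ge4$ and take $m$ large in terms of $N$ and $p$. Put $\nu^2=\Gamma_q(0,\tau)=\epsilon^2/\alpha+O(\epsilon^4)$, and note that $\nu^2=O(a)$. Set
$$X=\nu x,\qquad(q,q',z)=(aQ,a\nu P,a\nu Z),\qquad\mathbf y=(Q,P,Z),$$
and divide $H$ by $(a\nu)^2$. On bounded sets of $\mathbf y$ we obtain
$$\dot Q=P,\qquad\dot P=Q-Q^p+\mathcal R_1,\qquad\dot Z=i\nu^{-1}\omega(aQ,\tau)Z+\mathcal R_2,\tag{2.6}$$
$$H=\tfrac12(P^2-Q^2+|Z|^2)+\frac{Q^{p+1}}{p+1}+\mathcal R_0,\qquad\mathbf r=aK^{-1}\Big(Q\mathbf 1+\frac\nu\Omega(\operatorname{Re}Z)\mathbf e\Big)+a\mathcal R_3.\tag{2.7}$$
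Each $\mathcal R_i(\mathbf y)$ is $O(a)$ in $C^{N+2}$ and vanishes at $0$. The first three vanish there to second order.

Now replace $Z$ by $Z-i\nu\mathcal R_2(Q,P,0)/\omega$. This preserves reversibility and the form of (2.6)–(2.7). It improves the bound on $\mathcal R_2(Q,P,0)$ by a factor $C\nu$, at the cost of one derivative. After $N$ such steps,
$$|\mathcal R_2|\le C|a|\,|\mathbf y|\,(|Z|+\nu^N).\tag{2.8}$$

## 3. Existence and Nonexistence of Nanopterons

### 3.1. Proof of Theorem 1.1(i)

Put $\delta=\nu^N$, $W=(Q-P)/2$ and $U=(Q+P)/2$. On the level $2H=\delta^2$,
$$\dot W=-W+O(|\mathbf y|^2),\qquad4UW=|Z|^2-\delta^2+O(|\mathbf y|^3+|a||\mathbf y|^2).\tag{3.1}$$

*Shooting.* For $s\in[0,2\delta]$, start on this level at $\mathbf y(0)=(Q_s,0,s)$, where $Q_s=\sigma(0)+O(a)$. The orbit is symmetric. Fix a large $X_0$. Since $\ddot\sigma=\sigma-\sigma^p$, we have $(Q,P)=(\sigma,\dot\sigma)+O(a)$ on $[0,X_0]$.

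Beyond $X_0$, as long as $|\mathbf y|\le3W$ and $W\ge3\delta$, the first relation in (3.1) shows that $W$ is comparable to $e^{-X}$. By (2.8), $|Z|=s+O(a\delta)$ from $X=0$ on. The second relation then gives $|U|\le W/2$, so that $|\mathbf y|\le2W$. The orbit therefore reaches $W=3\delta$, transversally, at a time $T$. There $e^{-T}$ is comparable to $\delta$, and
$$12\,\delta\,U(T)=s^2-\delta^2+o(\delta^2).\tag{3.2}$$

*The ripple.* Cut off the nonlinear terms of (2.6) radially outside $|\mathbf y|\le\nu$. They then have Lipschitz constant $o(1)$. In the coordinates $(W,U,Z)$ the linear part is $\operatorname{diag}(-1,1,i\omega(0,\tau)/\nu)$. The global invariant manifold theorem [Van89] provides:

- a center-stable manifold, which is a graph over $(W,Z)$;
- a center manifold, which is a graph over $Z$;
- for each orbit $\mathbf y$ on the first, an orbit $\mathbf y_c$ on the second with $|\mathbf y(X)-\mathbf y_c(X)|\le C|\mathbf y(T)|e^{-(X-T)/2}$ for $X\ge T$.

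Both graphs are unique, pass through $0$, and have Lipschitz constant $o(1)$. The constants are uniform in $\nu$, because the linear flow is an isometry of the $Z$-plane.

By (3.2) and the intermediate value theorem, some $s$ puts $\mathbf y(T)$ on the center-stable manifold. On the center manifold, $2H=(1+o(1))|\mathbf y|^2$ for $|\mathbf y|\le\nu$. So $\mathbf y_c$, and also $\mathbf y$ after time $T$, remain $O(\delta)$ and never meet the cutoff. Since $2H(\mathbf y_c)=\delta^2$, the orbit $\mathbf y_c$ is nonzero. Along it $\arg Z$ increases at the rate $\omega(0,\tau)/\nu+o(1)$. Whenever $Z$ is real, $\mathbf y_c$ is fixed by the reversor. Hence $\mathbf y_c$ is periodic, with frequency $\Omega+o(1)$ in $x$. Its profile $\boldsymbol\varphi$ is nonconstant and $O(a\nu^N)$.

*The remainder.* On $[X_0,T]$ the difference $u=Q-\sigma$ solves $\ddot u=Vu+O(ae^{-2X})$ with $V\ge1/2$. Its boundary values are $O(a)$ and $O(\delta)$, and $\delta^{1/2}=O(a)$. The maximum principle gives $|u|\le C|a|e^{-X/2}$. Together with the tracking estimate this yields, for all $X\ge0$,
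$$|Q-\sigma-Q_c|+|Z-Z_c|\le C|a|e^{-X/2},\qquad|\mathbf y-\mathbf y_c|\le Ce^{-X/2}.$$
By (2.7), and since $\nu>\epsilon$, the profile has the form (1.2) with $|\mathbf v|\le C_Na^2e^{-\epsilon|x|/2}$. For $\epsilon$ below some $\epsilon_N$ we have $C_N|a|^{1/2}\le1$ and $\|\boldsymbol\varphi\|_\infty\le\epsilon^N$. Take $\epsilon_N\downarrow0$ and use the $N$th construction on $[\epsilon_{N+1},\epsilon_N)$. ∎

### 3.2. Proof of Theorem 1.1(ii)

By Proposition 2.2(ii), $\Gamma(q,\tau)/q$ is comparable to $\tau+|q|^{p-1}$, or to $\tau$ if $\overline G$ is linear. So the integral in $H$ is $O(q\Gamma)$. Letting $x\to\infty$ gives $|H|\le C\varrho^2$. Hence
$$|Y|^2\le C\big(\varrho^2+|q|(|\Gamma|+|b|)\big),\tag{3.3}$$
and (2.4) yields $|q''-\Gamma|\le\frac12|\Gamma|+C(\varrho^2+\tau\varrho)$.

Since $q$ is bounded, there are points $x_n$ with $|q(x_n)|\to\|q\|_\infty$ and $\limsup\operatorname{sgn}(q(x_n))\,q''(x_n)\le0$. Evaluating at these points gives $\tau\|q\|_\infty\le C(\varrho^2+\tau\varrho)$. Now (3.3) and (2.5) finish the proof. ∎

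## 4. The Ripple Equation

### 4.1. The perturbed lattice

From now on $p=2$, and of Sections 2.2–3 we use only Lemma 2.1. Multiplying $\mathbf r$ and $\mathbf f$ by a common nonzero constant, we arrange that $\gamma=6\alpha\Omega^2$. For a real Schwartz function $g$, replace $G_1$ by
$$G_1(f)+f^2g(f^{-1/2}),\tag{4.1}$$
where the last term is $0$ for $f\le0$. This term is smooth and flat at $0$. So the local inverse $\widetilde F_1$ of (4.1) has the same Taylor series as $F_1$.

With $\langle u\rangle=(1+u^2)^{1/2}$, put
$$\|g\|_*=\max_{j\le6}\sup_u\langle u\rangle^{20}|g^{(j)}(u)|.$$
We say that $g$ has *level* $\Lambda\ge1$ if $\|g\|_*\le1$, $\operatorname{supp}g\subset[1,\Lambda]$, and $\|g^{(j)}\|_*\le A_j\Lambda^{7j}$ for all $j\geq1$. The $A_j$ are absolute constants, fixed in Section 5.

For $\tau=\epsilon^2$ we use the variables
$$k=2\Omega_\tau/\sqrt{d_\tau},\qquad X=\Omega_\tau x/k,\qquad\mathbf f=k^{-2}\phi(X).$$
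Then $\tau$ is analytic in $k^{-2}$, and $k\epsilon=2\Omega\sqrt\alpha+O(\epsilon^2)$. Up to a relative error of order $k^{-2}$ in height and width, the core is $\phi=\varsigma\mathbf 1$, where $\varsigma=\operatorname{sech}^2X$. Put $\mathbf N(\mathbf f)=\mathbf G(\mathbf f)-K^{-1}\mathbf f$ and $\mathcal N(\phi)=k^4\mathbf N(k^{-2}\phi)$. Equation (2.1) reads $\mathcal L_\tau\mathbf f=-c^2\mathbf N(\mathbf f)''$.

### 4.2. The solvability condition

We work with even functions and the norms $\|h\|_{r,\eta}=\max_{i\le r}\sup e^{\eta|X|}|\partial_X^ih|$. Fix a smooth odd function $\vartheta$ equal to $1$ on $[1,\infty)$, and define
$$\iota[h]=\int h(X)\cos kX\,dX,\qquad\mathcal Ph=\frac1{2k}\int\sin(k|s|)\,h(X+s)\,ds-\frac{\vartheta(X)\sin kX}{2k}\,\iota[h],$$
$$\mathcal Gh=-\frac{B_\tau}{\Omega_\tau^2}(4-\partial_X^2)^{-1}h+\frac{\mathbf e_\tau\mathbf e_\tau^T}{2\alpha\Omega_\tau^2}\mathcal Ph+k^{-2}\Big(\int J_\tau(s)\,h\big(X-\tfrac{\Omega_\tau s}k\big)ds-Kh\Big).$$
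Let $\tilde{\mathbf e}$ be the multiple of $\mathbf e_\tau$ with first component $1$. For exponentially decaying $\phi$ and $h$, the Fourier transform and (2.3) show that
$$\mathcal L_\tau(k^{-2}\phi)=-c^2\partial_x^2(k^{-4}h)\iff\phi=\mathcal Gh\ \text{ and }\ \iota[\tilde{\mathbf e}\cdot h]=0.\tag{4.2}$$

The following estimates are proved in Appendices B and C.

**Proposition 4.1.** *Let $0<\eta\le2$. There are $k_1$ and $\delta_1>0$ such that the following hold for $k\ge k_1$ and $\|g\|_*\le1$. No constant depends on $k$, $g$, $\Lambda$ or $k_0$.*

**(i)** *The equation $\phi=\mathcal G\mathcal N(\phi)$ has a solution $\phi_g$ with $\|\phi_g-\varsigma\mathbf 1\|_{2,2}\le Ck^{-2}$. Also $\|\mathcal Gh\|_{0,\eta}\le C\|h\|_{0,2\eta}$, and*
$$\|\phi-\phi_g\|_{0,\eta}\le C\|\phi-\mathcal G\mathcal N(\phi)\|_{0,\eta}\quad\text{if }\|\phi-\varsigma\mathbf 1\|_{0,\eta}\le\delta_1.$$

**(ii)** *Define*
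$$\mu_g(k)=\iota[\tilde{\mathbf e}\cdot\mathcal N(\phi_g)].$$
*Its derivative $T_g$ with respect to $g$ satisfies $|T_gv|\le C\sup_{u\ge2}|v(u)|$. If $\|g+v\|_*\le1$, then $|\mu_{g+v}-\mu_g-T_gv|\le C\|v\|_*^2$.*

**(iii)** *If $g$ has level $\Lambda$, then $z=\mu_g$ satisfies*
$$|k^m\partial_k^jz|\le C_{j,m}\Lambda^{10j+m}\quad\text{for all }j,m\ge0.\tag{4.3}$$
*In particular, $\mu_0$ is a Schwartz function on $[k_1,\infty)$.*

**(iv)** *Let $g$ have level $\Lambda$, let $k_0\ge k_1$, and let a real function $z$ satisfy (4.3) on $[k_0,\infty)$. Then there is a real $v$ with $T_gv=z$ on $[k_0,\infty)$ and*
$$\|v\|_{L^2}\le C\|kz\|_{H^1(k_0,\infty)},\qquad\langle u\rangle^m|v^{(j)}(u)|\le C'_{j,m}\Lambda^{10j+m+22}.$$

By (4.2), $\phi_g$ gives a solitary wave whenever $\mu_g(k)=0$. Conversely, $\mu_g$ bounds the ripple from below.

**Lemma 4.2.** *For small $\epsilon$, every nanopteron of the perturbed lattice satisfies $|\mu_g(k)|\le Ck^4\|\boldsymbol\varphi\|_\infty$.*

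*Proof.* We use only that $|\mathbf v|\le C\epsilon^3e^{-2\eta|X|}$ for some fixed $\eta\in(0,1)$. The lemma therefore also covers the waves of [Fav20].

Put $\varrho=\|\boldsymbol\varphi\|_\infty$. Since $\mu_g$ is bounded, we may assume $\varrho\le k^{-4}$. Define $\mathbf p$ by $\mathbf G(\mathbf p(x))=\boldsymbol\varphi(|x|)$. Equation (2.1) gives $|\boldsymbol\varphi'|\le C\varrho$. So the residual $\mathbf m=c^2\mathbf G(\mathbf p)''+L\mathbf p$ is an even measure on $[-1,1]$ of total variation $O(\varrho)$. We have
$$\mathcal L_\tau(\mathbf f-\mathbf p)=-c^2\big(\mathbf N(\mathbf f)-\mathbf N(\mathbf p)\big)''-\mathbf m.$$
Integrating shows that $\int\mathbf m$ lies in the range of the matrix $\mathcal L_\tau(0)$. Choose an even bump $\mathbf w_0$ of size $O(\varrho)$ such that $\mathbf m-\mathcal L_\tau\mathbf w_0$ has mean zero. This even measure then equals $c^2\mathbf w_1''$, where $\mathbf w_1=O(\varrho)$ is even and has support in a fixed interval. Put
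$$\phi=k^2(\mathbf f-\mathbf p+\mathbf w_0),\qquad h=k^4\big(\mathbf N(\mathbf f)-\mathbf N(\mathbf p)+\mathbf w_1\big).$$
By (4.2), $\phi=\mathcal Gh$ and $\iota[\tilde{\mathbf e}\cdot h]=0$. Also $\|\phi-\varsigma\mathbf 1\|_{0,\eta}=O(1/k)$ and $\|h-\mathcal N(\phi)\|_{0,2\eta}\le Ck^4\varrho$. Proposition 4.1(i) gives $\|\phi-\phi_g\|_{0,\eta}\le Ck^4\varrho$. Hence $\mu_g=\iota[\tilde{\mathbf e}\cdot(\mathcal N(\phi_g)-h)]=O(k^4\varrho)$. ∎

## 5. Solution of the Ripple Equation

### 5.1. Every Schwartz function occurs

**Theorem 5.1.** *For every real Schwartz function $\mu_\star$ there are $k_0$ and a real Schwartz function $g$, with $\|g\|_*\le1$, such that $\mu_g=\mu_\star$ on $[k_0,\infty)$.*

*Proof.* Let $\chi$ be an even cutoff, equal to $1$ near $0$ and supported in $[-1,1]$. Let $\chi_1$ be smooth, equal to $0$ for $u\le1$ and to $1$ for $u\ge2$. Define the smoothing operators
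$$\Pi_\Lambda v=\chi_1(u)\,\chi(u/\Lambda)\,\chi(-i\Lambda^{-7}\partial_u)v.$$
They are uniformly bounded on the Schwartz space, and $\|(\Pi_\Lambda v)^{(j)}\|_*\le A_j\Lambda^{7j}\|v\|_*$. This fixes the constants $A_j$.

Let $\Lambda_{n+1}=\Lambda_n^{3/2}$ and $g_0=0$. Given $g_n$ of level $\Lambda_n$, put
$$z_n=\mu_\star-\mu_{g_n},\qquad\delta_n=\sup_{k\ge k_0}|z_n|.$$
Solve $T_{g_n}v_n=z_n$ by Proposition 4.1(iii)–(iv), and set $g_{n+1}=g_n+\Pi_{\Lambda_{n+1}}v_n$. This function has level $\Lambda_{n+1}$ provided $\sum_{l\le n}\|v_l\|_*\le\min(1,1/A_0)$.

We interpolate twice: first between $\delta_n$ and (4.3), and then between the two bounds in (iv). For each Schwartz seminorm $\mathfrak p$ this gives an exponent $d(\mathfrak p)$ with
$$\mathfrak p(v_n)\le C\delta_n^{9/10}\Lambda_n^{d(\mathfrak p)}.\tag{5.1}$$
Let $d$ be the exponent for $\|\cdot\|_*$. On $u\ge2$ we have, for every $j$,
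$$|v_n-\Pi_{\Lambda_{n+1}}v_n|\le C_j\big(\Lambda_{n+1}^{-7j}\Lambda_n^{10j+22}+\Lambda_{n+1}^{-j}\Lambda_n^{j+22}\big)=2C_j\Lambda_n^{22-j/2}.$$
Hence Proposition 4.1(ii) gives
$$\delta_{n+1}\le C\delta_n^{9/5}\Lambda_n^{2d}+C_N\Lambda_n^{-N}\quad\text{for every }N.\tag{5.2}$$

Put $N_0=10d+10$. For $N\ge N_0$ we have
$$\tfrac95N-2d\ge\tfrac32(N+2).\tag{5.3}$$
So if $\Lambda_0$ is large, the bound $\delta_n\le\Lambda_n^{-N_0}$ passes from $n$ to $n+1$, and (5.1) keeps $\sum\|v_n\|_*$ as small as required. The constants do not depend on $k_0$, and $\mu_\star-\mu_0\to0$ as $k\to\infty$. We can therefore start the induction by taking $k_0$ large.

By (5.2) and (5.3), a bound $\delta_n=O(\Lambda_n^{-N})$ with $N\ge N_0$ improves to $O(\Lambda_n^{-N-2})$. So it holds for every $N$. By (5.1), $g_n$ converges in the Schwartz space, and the limit satisfies $\mu_g=\mu_\star$. ∎

### 5.2. Proof of Theorem 1.2

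For (i), take $\mu_\star=0$. Then $\phi_g$ gives a solitary wave for every $k\ge k_0$. By Proposition 4.1(i), each component of $\phi_g$ is $\varsigma$ times an even function that is $1+O(k^{-2})$ in $C^2$. This gives both the monotonicity and the estimate.

For (ii), choose $\mu_\star$ so that, for large $k$, it vanishes exactly when $\epsilon(k)\in E$. A sum of sufficiently small bumps will do. If $\epsilon\in E$, there is a solitary wave as in (i). If $\epsilon\notin E$, Lemma 4.2 excludes $\boldsymbol\varphi=0$.

For (iii), mollify the rapidly decreasing function $k\mapsto\sup_{l\ge k-1}l^5|\rho(\epsilon(l))|$. This gives a Schwartz function with $\mu_\star\ge k^5|\rho|$ for large $k$. Now apply Lemma 4.2. ∎

## Appendix A. The Center Manifold Reduction

We prove Proposition 2.2. Finitely many derivatives are lost along the way, which is harmless because $m$ is arbitrary.

### A.1. An equivalent system

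Put $n_i=(1+\tau)G_i(f_i)-f_i/\kappa_i-b$. For any constant $b$, (2.1) says $\mathcal L_0\mathbf f=-\mathbf n''$. Consider
$$q''=\frac{\mathbf 1\cdot\mathbf n}{2\alpha},\qquad\zeta''+\Omega^2\zeta=\frac{\mathbf e\cdot\mathbf n}{2\alpha},\qquad\mathbf f=q\mathbf 1+\zeta\mathbf e-K\mathbf n+J*\mathbf n.\tag{A.1}$$
The symbols $\mathcal L_0(\xi)\mathbf 1$ and $\mathcal L_0(\xi)\mathbf e$ are divisible by $\xi^2$ and $\Omega^2-\xi^2$, respectively. So by (2.3), the system (A.1) implies $\mathcal L_0\mathbf f=-\mathbf n''$ for any bounded function $\mathbf n$.

Conversely, let $\mathbf f$ be a small solution of (2.1). Solve the two differential equations in (A.1) with $b=0$. The error in the third equation is $O(1+x^2)$ and is annihilated by $\mathcal L_0$. It is therefore a combination of $\mathbf e\cos\Omega x$, $\mathbf e\sin\Omega x$ and a polynomial solution of degree at most two. The leading coefficient of a polynomial solution is a multiple of $\mathbf 1$. So these polynomials are spanned by $\mathbf 1$, $x\mathbf 1$ and the quadratic that (A.1) produces from $\mathbf n=\mathbf 1$. Changing $b$ and the initial data thus removes the error.

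Write $\mathbf x=(q,\zeta)$. The functions $\mathbf 1$, $x\mathbf 1$, $\mathbf e\cos\Omega x$, $\mathbf e\sin\Omega x$ are independent on $[0,1]$. So $\mathbf f$ and $b$ determine $\mathbf x$, and
$$|\mathbf x(x)|+|\mathbf x'(x)|\le C\big(|b|+\sup_se^{-\eta_0|s|}|\mathbf f(x+s)|\big).$$
In particular $q'$ is bounded, so $\mathbf 1\cdot\mathbf n$ has mean zero on $[0,\infty)$. This gives the bounds in (i).

### A.2. Reduction and first integral

Cut off $n_i+b$ outside a small interval of $f_i$, so that $\mathbf n$ has a small Lipschitz constant. Prescribe $(\mathbf x,\mathbf x')(0)$. Then (A.1) is a contraction for $\mathbf f$ in the norm $\sup e^{-\eta|x|}|\mathbf f|$, for all $\eta\in[\eta_1,(m+1)\eta_1]$, where $(m+1)\eta_1=\eta_0/3$.

The formal derivatives of order $j\le m$ with respect to the data and parameters grow at most like $e^{j\eta_1|x|}$. The resulting Taylor polynomial solves the equation up to an error of order $m+1$ in the weakest of these norms, uniformly in the base point. By the converse of Taylor's theorem, the fixed point is $C^m$ in that norm.

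By uniqueness and translation invariance, $\mathbf f(x)$ is a $C^m$ function of $(\mathbf x(x),\mathbf x'(x),\tau,b)$. By reflection it is even in $\mathbf x'$. Hence
$$\mathbf x''=\mathbf F(\mathbf x,\tau)+O(|\mathbf x'|^2+|b|),\qquad\mathbf F(0,\tau)=0,\qquad D_{\mathbf x}\mathbf F(0,0)=\operatorname{diag}(0,-\Omega^2).$$

Differentiate the last equation of (A.1) and take the scalar product with $\mathbf n$. Since $J'$ is odd and symmetric, the following quantity is conserved:
$$2\alpha H=\alpha(|\mathbf x'|^2+\Omega^2\zeta^2)-\sum_i\int_0^{f_i}n_i\,df-\tfrac12\mathbf n\cdot K\mathbf n-\tfrac12\int_{\mathbb R}\int_0^s\mathbf n(x+t)\cdot J'(s)\mathbf n(x+t-s)\,dt\,ds.$$
This is a $C^m$ function of the data, and we may take its even part in $\mathbf x'$. We subtract its value at zero data. At $\tau=b=0$ its quadratic part is $\frac12(|\mathbf x'|^2+\Omega^2\zeta^2)$.

### A.3. Normal form

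Under a change of the variable $\mathbf x$, the term $\mathbf F$ transforms as a planar vector field. Straightening its center manifold [Van89] gives
$$\mathbf F=\big(\Gamma(q,\tau)+\beta(q,\tau)\zeta,\,-\omega(q,\tau)^2\zeta\big)+O(\zeta^2).$$
Replacing $q$ by $q+\ell(q,\tau)\zeta$ removes $\beta$ if $\Gamma\ell_q=(\omega^2+\Gamma_q)\ell-\beta$. A center manifold of the system $\dot q=\Gamma$, $\dot\tau=0$, $\dot\ell=(\omega^2+\Gamma_q)\ell-\beta$ supplies such an $\ell$. Both changes are tangent to the identity at the origin. With $z=\omega\zeta-i\zeta'$ we obtain (2.4) and (2.5).

For (ii), note that the constant $\mathbf f=s\mathbf 1$ solves (2.1). By A.1 it is an equilibrium with $b=(1+\tau)\overline G(s)-s$. Its coordinate $q=s(1+O(|s|+|\tau|))$ is continuous in $s$. At the origin, the derivative of $q''$ with respect to $b$ is $-1/\alpha$. The two equilibrium equations therefore give $\zeta=O(b)$ and
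$$\Gamma(q,\tau)=\big(\alpha^{-1}+O(|s|+|\tau|)\big)\big((1+\tau)\overline G(s)-s\big).$$
This proves (ii).

For (iii), take $b=0$ and expand $H=H_0+H_1\operatorname{Re}z+H_2[Y,Y]+O(|Y|^3)$, with coefficients depending on $(q,\tau)$. The terms of $H'=0$ that are linear in $Y$ read
$$(\partial_qH_0)\,q'-\omega H_1\operatorname{Im}z+\Gamma\,\partial_{q'}\big(H_2[Y,Y]\big)=0.$$
Since $H_2[Y,Y]=\frac12|Y|^2$ at the origin, we get $\partial_qH_0=-(1+h_0)\Gamma$ and $H_1=h_1\Gamma$. ∎

## Appendix B. The Profile Estimates

### B.1. Linear estimates

For $X\ge0$ we have
$$\mathcal Ph(X)=\frac1k\int_0^\infty\sin(ks)\,(h-\iota[h]\chi_k)(X+s)\,ds,\qquad\chi_k=\frac{(\partial_X^2+k^2)(\vartheta\sin kX)}{2k}.$$
The function $\chi_k$ is supported in $[-1,1]$, and $\|\partial_k^j\chi_k\|_{r,2\eta}\le Ck^r$. Integration by parts gives $|\partial_k^j\iota[h]|\le Ck^{-r}\|h\|_{r,2\eta}$. So $h-\iota[h]\chi_k$ and its $k$-derivatives are bounded by $C\|h\|_{r,2\eta}$ in that norm. Estimating directly, or after one integration by parts in $s$ in either direction, we get
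$$\|\partial_k^j\mathcal Ph\|_{r+i,\eta}\le Ck^{i-1}\|h\|_{r,2\eta},\qquad i=-1,0,1.$$

In the term containing $J_\tau$, each $k$-derivative costs at most one derivative of $h$. One derivative of $h$ can be moved to the kernel at the cost of a factor $k$. So with $\mathcal G_\infty=-\Omega^{-2}B_0(4-\partial_X^2)^{-1}$,
$$\begin{aligned}\|\partial_k^j(\mathcal G+k^{-2}K)h\|_{r+1,\eta}&\le C\|h\|_{r+j,2\eta},\\ \|\partial_k^j(\mathcal G-\mathcal G_\infty)h\|_{r,\eta}&\le Ck^{-1-i}\|h\|_{r+j+i,2\eta},\qquad i=0,1.\end{aligned}\tag{B.1}$$

Write $G_i(f)=f/\kappa_i-\gamma_if^2+O(f^3)$, so that $\gamma_1+\gamma_2=2\gamma$. Let $\mathcal N_\infty(\phi)=-(\gamma_1\phi_1^2,\gamma_2\phi_2^2)$. Since $4\varsigma-\varsigma''=6\varsigma^2$, we have $\varsigma\mathbf 1=\mathcal G_\infty\mathcal N_\infty(\varsigma\mathbf 1)$.

The operator $\mathcal A=I-\mathcal G_\infty\mathcal N_\infty'(\varsigma\mathbf 1)$ is a compact perturbation of the identity in $\|\cdot\|_{0,\eta}$, for $0<\eta\le2$ and for $\eta=-1$. An element of its kernel is $u\mathbf 1$, where $u$ is even and $u''=4u-12\varsigma u$. The decaying solution $\varsigma'$ of this equation is odd, so a nonzero even solution grows like $e^{2|X|}$. Thus $\mathcal A$ is invertible.

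### B.2. Proof of Proposition 4.1(i)–(iii)

For $g$ of level $\Lambda$, write $F=O_n(B)$ if every derivative of $F$ of order $l$ is bounded by $C_lB\Lambda^{10(l-n)_+}$. For $n\ge1$ these bounds pass to products, to compositions, and to inverses of maps that are $C^1$-close to the identity. This follows from the formulas of Leibniz and Faà di Bruno and the inequality
$$(m-n)_++\sum_{i=1}^m(l_i-n)_+\le\Big(\sum_{i=1}^ml_i-n\Big)_+,\qquad l_i\ge1.$$
Bounds of order at most $n$ will use only $\|g\|_*\le1$.

For $0<\phi_1\le2$, put $u=k\phi_1^{-1/2}\ge k/\sqrt2$. A derivative of $g(u)$ of order $l$ in $(\phi_1,k)$ is at most $Cu^{3l}\max_{j\le l}|g^{(j)}(u)|$. Hence, for $|\phi_i|\le2$,
$$\mathcal N_i(\phi)=\phi_i^2\big(-\gamma_i+O_6(k^{-2})\big).\tag{B.2}$$
By (B.1) and (B.2), the map $\phi\mapsto\phi-\mathcal A^{-1}(\phi-\mathcal G\mathcal N(\phi))$ is a uniform contraction near $\varsigma\mathbf 1$ in $\|\cdot\|_{0,\eta}$ for large $k$. It is uniformly $C^2$ in $(\phi,g)$. Taking $\eta=2$ defines $\phi_g$ and gives the quadratic estimate in (ii). General $\eta$ gives the stability estimate in (i).

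We claim that, as a function of $(X,k)$,
$$\tilde\phi:=\phi_g-\varsigma\mathbf 1=O_6(k^{-2}e^{-2|X|}).\tag{B.3}$$
Put $\tilde h=\mathcal N(\phi_g)-\mathcal N_\infty(\varsigma\mathbf 1)$ and $V=\mathcal N'(\phi_g)$. Then
$$\tilde\phi=\mathcal G\tilde h+(\mathcal G-\mathcal G_\infty)\mathcal N_\infty(\varsigma\mathbf 1).$$
All derivatives of the last term are $O(k^{-2}e^{-2|X|})$. The contraction gives (B.3) at order zero.

We induct on the order $l$; difference quotients justify the differentiations. For a derivative $\partial^l$ of order $l$, (B.2) and the induction hypothesis give
$$\partial^l\tilde h=V\partial^l\tilde\phi+O\big(k^{-2}e^{-4|X|}\Lambda^{10(l-6)_+}\big).$$
If $\partial^l$ contains an $X$-derivative, the first line of (B.1) bounds $(I+k^{-2}KV)\partial^l\tilde\phi$ by lower order terms. If $\partial^l=\partial_k^l$, it bounds $(I-\mathcal GV)\partial_k^l\tilde\phi$ by lower order terms and the derivatives just treated. Both operators are uniformly invertible, for $k$ above a threshold that does not depend on $l$. This proves (B.3) and completes (i).

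By (B.3), $|\partial_k^j\mu_g|\le C_j\Lambda^{10j}$, which gives (4.3) for $k\le2\Lambda$. For $k\ge2\Lambda$ the perturbation vanishes on $\phi_1\le2$, so $\mu_g=\mu_0$. Finally, $g=0$ has level $1$, so all derivatives of $\mathcal N(\phi_0)$ are $O(e^{-4|X|})$. Repeated integration by parts in $\iota$ shows that $\mu_0$ is Schwartz. This proves (iii). The bound on $T_g$ in (ii) follows from (B.4) below.

### B.3. The kernel of $T_g$

Let $\widetilde O_n$ be defined like $O_n$, but with $k^{-1}\partial_X$ in place of $\partial_X$. The transpose $\mathcal G^*$ differs from $\mathcal G$ only in the last term of $\mathcal P$, which becomes $-(2k)^{-1}\cos kX\int\vartheta(s)\sin(ks)h(s)\,ds$. The formulas show that $\mathcal G^*$ satisfies (B.1) with $i=0$, from weight $1$ to weight $-1$, when derivatives are measured by $k^{-1}\partial_X$. The weights absorb the powers of $X$ and $s$ produced by $\partial_k$.

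Solve $\psi=\tilde{\mathbf e}\cos kX+\mathcal G^*(V\psi)$ in weight $-1$. We have $V=O_5(e^{-2|X|})$ and
$$\mathcal G^*(V\tilde{\mathbf e}\cos kX)=\widetilde O_4(k^{-1}e^{|X|}),$$
where the part $\mathcal G_\infty$ needs one integration by parts. The induction of B.2, applied to this linear equation, gives
$$\psi_1=\cos kX+\widetilde O_4(k^{-1}e^{|X|}).$$

Let $\phi_1$ now denote the first component of $\phi_g$, which is positive by (B.3). The variation $\dot h$ of $\mathcal N(\phi_g)$ in the direction $v$ solves $\dot h-V\mathcal G\dot h=(\phi_1^2\,v(k\phi_1^{-1/2}),0)$. Pairing with $\psi$ gives
$$T_gv=\int\psi_1\,\phi_1^2\,v(k\phi_1^{-1/2})\,dX.\tag{B.4}$$

Define new variables $t$ and $\theta$, with $\theta$ odd in $X$, by
$$t=k\,\phi_1(0)^{-1/2},\qquad\phi_1(X)=\phi_1(0)\operatorname{sech}^2\theta.$$
By (B.3), $t=k+O_6(k^{-1})$. Also $\cosh^2\theta=(1+R)\cosh^2X$, where $R=O_6(k^{-2})$ is even and vanishes at $X=0$. Thus
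$$\sinh\theta=(1+R\coth^2X)^{1/2}\sinh X,\qquad R\coth^2X=O_4(k^{-2}).$$
It follows that $\theta=X+O_4(k^{-2})$. Inverting, we find $\partial_\theta X=1+O_3(t^{-2})$ and $kX=t\theta+O_4(t^{-1}\langle\theta\rangle)$.

For a kernel $w(\theta,t)$, write
$$\mathcal T_wv(t)=\int_{\mathbb R}v(t\cosh\theta)\,w(\theta,t)\,d\theta.$$
Then (B.4) becomes
$$T_gv(k)=\mathcal T_{w_0}v(t)+t^{-1}\mathcal T_wv(t),\qquad w_0=\cos(t\theta)\operatorname{sech}^4\theta,\qquad w=\widetilde O_3(e^{-|\theta|}).\tag{B.5}$$
Here $\widetilde O_3$ refers to the derivatives $t^{-1}\partial_\theta$ and $\partial_t$.

## Appendix C. Operator Estimates

We prove Proposition 4.1(iv). Let $H^s_m$ be the space with norm $\|\langle\cdot\rangle^my\|_{H^s(\mathbb R)}$.

### C.1. A gain of half a derivative

We have $\partial_t[v(t\cosh\theta)]=v'(t\cosh\theta)+t^{-1}\tanh(\theta/2)\,\partial_\theta[v(t\cosh\theta)]$. Therefore
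$$\partial\mathcal T_w=\mathcal T_w\partial+\mathcal T_{w^\sharp},\qquad w^\sharp=\partial_tw-t^{-1}\partial_\theta\big(w\tanh(\theta/2)\big).\tag{C.1}$$

**Lemma C.1.** *Suppose $w$ is supported in $t\ge1$ and $|(t^{-1}\partial_\theta)^i\partial_t^jw|\le e^{-|\theta|}$ for $i+j\le3$. Then $\mathcal T_w:H^{1/2}_m\to H^1_m$ has norm at most $C_m$, for every $m\ge0$.*

*Proof.* The factor $\langle t\rangle^m\langle t\cosh\theta\rangle^{-m}$ can be absorbed into $w$, so take $m=0$. Dilation by $\cosh\theta$ does not increase $L^2$ norms. Hence $\mathcal T_w$ is bounded on $L^2$.

Let $\lambda\ge1$. In $\mathcal T_w(V')$, estimate the part $|\theta|\le\lambda^{-1/2}$ directly. On the rest, write $V'(t\cosh\theta)=(t\sinh\theta)^{-1}\partial_\theta[V(t\cosh\theta)]$ and integrate by parts. This gives
$$\|\mathcal T_w(V')\|_{L^2}\le C\lambda^{-1/2}\|V'\|_{L^2}+C\lambda^{1/2}\|V\|_{L^2}.$$
So the Littlewood–Paley piece $v_\lambda$ of $v$ at dyadic frequency $\lambda$ satisfies $\|\mathcal T_wv_\lambda\|_{L^2}\le C\lambda^{-1/2}\|v_\lambda\|_{L^2}$. Using (C.1) twice, we also get $\|\mathcal T_wv_\lambda\|_{H^2}\le C\lambda^{3/2}\|v_\lambda\|_{L^2}$.

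For $\lambda\le\lambda'$, the $H^1$ inner product of $\mathcal T_wv_\lambda$ and $\mathcal T_wv_{\lambda'}$ is therefore at most $C(\lambda/\lambda')\|v_\lambda\|_{H^{1/2}}\|v_{\lambda'}\|_{H^{1/2}}$. Summing proves the lemma. ∎

### C.2. An approximate inverse

For $\lambda>0$, put
$$\ell=\sqrt{1+\lambda^2},\qquad\theta_\lambda=\operatorname{artanh}(1/\ell),\qquad\xi=\ell-\theta_\lambda.$$
Then $d\xi/d\lambda=\ell/\lambda$, and $\lambda\mapsto\xi$ is a diffeomorphism of $(0,\infty)$ onto $\mathbb R$. We use only $\xi\ge-1$. There $\lambda$ is bounded away from $0$, and $\lambda(\xi)-\xi$ is bounded with all its derivatives.

With $\theta=\theta_\lambda+s$,
$$\lambda\cosh\theta-\theta=\xi+\ell\,\Phi(s),\qquad\Phi(s)=\cosh s-1+\ell^{-1}(\sinh s-s).$$
Here $\Phi(0)=\Phi'(0)=0$, $\Phi''(0)=1$ and $\Phi''\ge(1-\ell^{-1})\cosh s$. Apply the method of stationary phase [Hör83, §7.7] with the large parameter $t\ell$ and the parameter $1/\ell$, which ranges over a compact subset of $[0,1)$. On $|s|\ge1$, each integration by parts gains a factor $(t\ell)^{-1}e^{-|s|}$. We obtain, for $t\ge1$,
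$$\mathcal T_{w_0}e^{i\lambda u}=\int e^{it(\lambda\cosh\theta-\theta)}\operatorname{sech}^4\theta\,d\theta=e^{it\xi}\Big(\frac{2\pi i}{t\ell}\Big)^{1/2}\operatorname{sech}^4\theta_\lambda\,\Big(1+\frac{\varepsilon(t,\xi)}t\Big).\tag{C.2}$$
The relative error is a symbol of order $-1$ in $t\ell$ and is smooth in $1/\ell$. So all derivatives of $\varepsilon$ in $(t,\xi)$ are bounded.

Let $A(\xi)$ be supported in $[-1,\infty)$, with all derivatives $O(\langle\xi\rangle^{1/2})$. Define
$$\mathcal S_Ay(u)=\frac1{2\pi}\int e^{iu\lambda(\xi)}A(\xi)\,\hat y(\xi)\,d\xi.$$
On the Fourier side this is a multiplication followed by a change of variables. Hence $\mathcal S_A:H^{s+1/2}_m\to H^s_m$ is bounded for all $s$ and all $m\ge0$. Also
$$\partial\mathcal S_A=\mathcal S_A\partial+\mathcal S_{i(\lambda-\xi)A}.\tag{C.3}$$

Choose a real smooth $\chi_+$, supported in $[-1,\infty)$, with $\chi_+(\xi)+\chi_+(-\xi)=1$. Take
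$$A=\chi_+\,(\ell/2\pi i)^{1/2}\cosh^4\theta_\lambda,$$
and put $\mathcal Sy=2\operatorname{Re}\mathcal S_Ay$ for real $y$. By (C.2),
$$t^{1/2}\mathcal T_{w_0}\mathcal Sy=y+2t^{-1}\operatorname{Re}\operatorname{Op}(\chi_+\varepsilon)y\qquad(t\ge1),\tag{C.4}$$
where $\operatorname{Op}$ denotes the pseudodifferential operator with the given symbol.

### C.3. The exact inverse

Let $\chi_0(t)$ be a translate of a fixed cutoff, equal to $0$ for $t\le k_0-2$ and to $1$ for $t\ge k_0-1$. With $w$ from (B.5), put
$$\mathcal Ey=\chi_0\Big(2t^{-1}\operatorname{Re}\operatorname{Op}(\chi_+\varepsilon)y+t^{-1/2}\mathcal T_w\mathcal Sy\Big).$$
By (B.5) and (C.4), $t^{1/2}\,T_g\mathcal Sy=(y+\mathcal Ey)(t)$ for $k\ge k_0$.

A symbol with all derivatives bounded defines a bounded operator on $L^2$ [CV71], and hence on every $H^1_m$. Together with Lemma C.1, this shows that $\mathcal E:H^1_m\to H^1_{m+1/2}$ has norm at most $C_m$, independently of $\Lambda$.

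In particular, $\mathcal E$ has norm $O(k_0^{-1/2})$ on $H^1$. After enlarging $k_1$, the operator $I+\mathcal E$ is therefore invertible on $H^1$. Because $\mathcal E$ gains half a power of $t$, the inverse is uniformly bounded on $H^1_m$ for each $m\in\frac12\mathbb N$.

By (C.1), (C.3) and Lemma C.1, the $j$-fold commutator of $\mathcal E$ with $\partial$ has norm at most $C_{j,m}\Lambda^{10j}$ on $H^1_m$. Differentiating $(I+\mathcal E)y=\tilde z$ and inducting on $j$ gives
$$\|\partial^jy\|_{H^1_m}\le C_{j,m}\sum_{i\le j}\Lambda^{10(j-i)}\|\partial^i\tilde z\|_{H^1_m}.\tag{C.5}$$

Given $z$, let $\tilde z(t)=t^{1/2}z(k(t))$ for $t\ge t(k_0)$. Extend it to $\mathbb R$ by Seeley's operator [See64], which is bounded in all $C^j$ and Sobolev norms at once, and cut it off one unit to the left of $t(k_0)$. By translation, the constants do not depend on $k_0$. Since $k(t)=t+O_6(t^{-1})$, the bound (4.3) gives $\|\partial^i\tilde z\|_{H^1_m}\le C\Lambda^{10i+m+12}$.

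Then $v=\mathcal S(I+\mathcal E)^{-1}\tilde z$ solves $T_gv=z$ on $[k_0,\infty)$, and $\|v\|_{L^2}\le C\|kz\|_{H^1}$. By (C.5) and the Sobolev embedding,
$$\langle u\rangle^m|v^{(j)}(u)|\le C\|y\|_{H^{j+2}_m}\le C'_{j,m}\Lambda^{10j+m+22}.\qquad∎$$

## References

[Bea91] J. T. Beale, Exact solitary water waves with capillary ripples at infinity, *Comm. Pure Appl. Math.* 44 (1991).

[Con68] C. C. Conley, Low energy transit orbits in the restricted three-body problem, *SIAM J. Appl. Math.* 16 (1968).

[CV71] A. P. Calderón and R. Vaillancourt, On the boundedness of pseudo-differential operators, *J. Math. Soc. Japan* 23 (1971).

[DS24] S. Deng and S.-M. Sun, Existence of generalized solitary waves for a diatomic Fermi–Pasta–Ulam–Tsingou lattice, arXiv:2408.02017.

[Fav20] T. E. Faver, Nanopteron-stegoton traveling waves in spring dimer Fermi–Pasta–Ulam–Tsingou lattices, *Quart. Appl. Math.* 78 (2020); arXiv:1710.07376.

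[FH23] T. E. Faver and H. J. Hupkes, Mass and spring dimer Fermi–Pasta–Ulam–Tsingou nanopterons with exponentially small, nonvanishing ripples, *Stud. Appl. Math.* 150 (2023); arXiv:2207.05121.

[FP99] G. Friesecke and R. L. Pego, Solitary waves on FPU lattices I, *Nonlinearity* 12 (1999).

[FS18] G. Faye and A. Scheel, Center manifolds without a phase space, *Trans. Amer. Math. Soc.* 370 (2018).

[FW18] T. E. Faver and J. D. Wright, Exact diatomic Fermi–Pasta–Ulam–Tsingou solitary waves with optical band ripples at infinity, *SIAM J. Math. Anal.* 50 (2018).

[FWa94] G. Friesecke and J. A. D. Wattis, Existence theorem for solitary waves on lattices, *Comm. Math. Phys.* 161 (1994).

[FZK99] S. Flach, Y. Zolotaryuk and K. Kladko, Moving lattice kinks and pulses: an inverse method, *Phys. Rev. E* 59 (1999).

[GMWZ14] J. Gaison, S. Moskow, J. D. Wright and Q. Zhang, Approximation of polyatomic FPU lattices by KdV equations, *Multiscale Model. Simul.* 12 (2014).

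[Hör83] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[IK92] G. Iooss and K. Kirchgässner, Water waves for small surface tension: an approach via normal form, *Proc. Roy. Soc. Edinburgh A* 122 (1992).

[JBL14] T. Jézéquel, P. Bernard and É. Lombardi, Homoclinic orbits with many loops near a $0^2i\omega$ resonant fixed point of Hamiltonian systems, arXiv:1401.1509.

[Mos61] J. Moser, A new technique for the construction of solutions of nonlinear differential equations, *Proc. Nat. Acad. Sci. USA* 47 (1961).

[NSF26] G. G. Naumis, I. I. Salgado and J. Fujioka, Continuum Dirac theory and nonlinear extensions of a chain of alternating non-linear springs, arXiv:2611.04049.

[See64] R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, *Proc. Amer. Math. Soc.* 15 (1964).

[Van89] A. Vanderbauwhede, Centre manifolds, normal forms and elementary bifurcations, *Dynamics Reported* 2 (1989).
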